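\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\df}{\textbf}
\DeclareMathOperator{\EG}{EG}

\title{A counting proof of the pattern theorem\\ for random sorting networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Angel, Gorin and Holroyd showed that a uniformly random sorting network of size $n$ contains at
least $cn^2$ disjoint copies of any given pattern, except on an event whose probability is
exponentially small in $n$. We give a short proof of their theorem, with explicit constants. It
uses the Edelman--Greene bijection, the hook formula, and one double count, in which a copy of
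the pattern is inserted into an unused part of a Young tableau.

\medskip\noindent
\textbf{Keywords:} sorting network; reduced word; pattern theorem; Young tableau; double counting.
\end{abstract}

\section{Introduction}

Let $N:=\binom n2$, and write $\sigma_s$ for the transposition $(s\ \,s+1)$ in the symmetric group
$S_n$. A \df{sorting network} of \df{size} $n$ is a word $(s_1,\dots,s_N)$ in the letters
$1,\dots,n-1$ for which $\sigma_{s_1}\cdots\sigma_{s_N}$ is the reverse permutation
$\rho=(n,\dots,2,1)$. Stanley \cite{St} counted these words, Edelman and Greene \cite{EG} put them
in bijection with staircase Young tableaux, and Angel, Holroyd, Romik and Vir\'ag \cite{AHRV} began
the study of a uniformly random one.

A \df{pattern} $\gamma=(\gamma_1,\dots,\gamma_r)$ is a non-empty prefix of a sorting network. Its
\df{length} is $r$, and its \df{size} is the least size of a network with this prefix. The pattern
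\df{occurs at} $[i,j]\times[a,b]$ in $(s_1,\dots,s_N)$ if the word $(s_i,\dots,s_j)$ contains
neither $a-1$ nor $b+1$, and its letters in $[a,b]$, read in order, are
$\gamma_1+a-1,\dots,\gamma_r+a-1$. The number of times that $\gamma$ occurs is the largest number
of pairwise disjoint rectangles at which it occurs. Our purpose is to give a simple proof of the
following result.

\begin{theorem}[Angel, Gorin and Holroyd \cite{AGH}]\label{main}
For each pattern $\gamma$ of size $k$ there are $c_1,c_2>0$ such that, for all $n\ge k$, a
uniformly random sorting network of size $n$ satisfies
\[
\P\bigl(\gamma\text{ occurs at least }c_1n^2\text{ times}\bigr)\ge 1-e^{-c_2n}.
\]
\end{theorem}

Explicit constants for large $n$ appear in \eqref{explicit} below. It is conjectured in \cite{AGH}
that $e^{-c_2n}$ can be improved to $e^{-cn^2}$; we do not address that question.

As in \cite{AGH}, the main task is to find linearly many copies of a fixed small tableau among the
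$O(n)$ largest entries of a random staircase tableau. The original proof reveals the entries in
decreasing order and follows linearly many blocks while they fill. To show that enough blocks fill
in the right order, it compares the removal probabilities of nearby corners by matching their
co-hooks, and proves a stochastic domination lemma for adaptively chosen trials. To show that they
fill in time, it uses a stopped supermartingale and the Azuma--Hoeffding inequality. A binomial
large deviation bound joins the two parts.

None of these steps is needed here, because we never follow a partly filled block. We reveal only
the $t\approx\varepsilon n$ largest entries, so that linearly many blocks are certain to be
untouched, and we insert a complete copy of the pattern into one of them. The $r$ new boxes cost a
factor of at worst order $n^{-r}$ in probability. However, they can be interleaved with the old
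boxes in $\binom{t+r}{r}$ equally likely ways, and this number has order $n^r$. The choice of block
is therefore a net gain of order $n$, while an outcome with $j$ copies arises in at most $j$ ways.
Repeating the insertion linearly many times gives the exponential bound.

Proving a pattern theorem by inserting patterns and counting preimages is an old idea. It goes back
to Kesten \cite{Ke} for self-avoiding walks; see also Madras \cite{Ma} for lattice clusters. What we
add is the observation that, once interleavings are counted, it applies in the present setting.
From \cite{AGH} we keep the passage to tableaux, the corner estimate of Lemma~\ref{corner}, and the
final appeal to stationarity, a property found in \cite{AHRV}. Lemma~\ref{local} expresses the
locality of the Edelman--Greene bijection. This locality is used in \cite{AGH} by way of padded
tableaux, and it underlies the local limits of Angel, Dauvergne, Holroyd and Vir\'ag \cite{ADHV}
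and of Gorin and Rahman \cite{GR}. (Those limit theorems concern windows of bounded spatial width,
and do not by themselves give an exponential bound.) The only results that we quote without proof
are the Edelman--Greene theorem and the hook formula.

Section~2 translates occurrences of a pattern into the language of tableaux, and Section~3 contains
the corner estimate. The double count is in Section~4, and Theorem~\ref{main} is deduced in
Section~5.

\section{Young tableaux and patterns}

A \df{Young diagram} is a finite set $\lambda\subset\N^2$ of \df{boxes}, where $\N=\{1,2,\dots\}$,
that is closed under moving up or left within $\N^2$. Here box $(i,j)$ lies in row $i$ and column
$j$, as in a matrix. A \df{standard tableau} of shape $\lambda$ is a numbering of its boxes by
$1,\dots,|\lambda|$ that increases along rows and down columns. The \df{staircase}
$\delta_n:=\{(i,j)\in\N^2:i+j\le n\}$ has $N$ boxes.

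Given a standard tableau $T$ of shape $\delta_n$, perform the following \df{step} $N$ times.
\begin{quote}
Record the column of the largest entry, and erase this entry, leaving a hole. As long as there is
an entry immediately above or immediately to the left of the hole, move the largest such entry into
the hole. The box that it leaves becomes the new hole.
\end{quote}
If empty boxes are read as $0$, then rows and columns are weakly increasing after every step. Let
$\EG(T)$ be the sequence of recorded columns.

\begin{theorem}[Edelman and Greene \cite{EG}; see {\cite[Section 2]{AGH}} for this form]\label{eg}
The map $\EG$ is a bijection from the standard tableaux of shape $\delta_n$ to the sorting networks
of size $n$.
\end{theorem}

A \df{history} of length $t$ in $\delta_n$ is a sequence $x=(x_1,\dots,x_t)$ of distinct boxes of
$\delta_n$ such that $\delta_n\setminus\{x_1,\dots,x_u\}$ is a Young diagram for every $u\le t$.
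For example, the boxes of $T$ that contain $N,N-1,\dots,N-t+1$ form a history, which we call
$H_t(T)$.

Fix $k\ge2$ and a history $y$ of length $r\ge1$ in $\delta_k$. For $1\le a<n-k$, let \df{strip} $a$
consist of columns $a,\dots,a+k$ of $\delta_n$. Translation by $(n-k-a,\,a)$ maps $\delta_k$ onto
\begin{equation}\label{block}
\{(i,j)\in\delta_n:\ i>n-k-a,\ j>a\}.
\end{equation}
This set is closed under moving down or right within $\delta_n$, so the translate $y^a$ of $y$ is a
history in $\delta_n$. It lies in columns $a+1,\dots,a+k-1$. Given a history $x$ in $\delta_n$,
consider the subsequence of its terms that lie in strip $a$. We call the strip \df{vacant} for $x$
if this subsequence is empty, and \df{good} for $x$ if it equals $y^a$.

\begin{lemma}\label{local}
Let $S$ and $T$ be standard tableaux of shapes $\delta_k$ and $\delta_n$. Suppose that $\EG(S)$
begins with $\gamma=(\gamma_1,\dots,\gamma_r)$, and take $y=H_r(S)$. If strip $a$ is good for
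$H_t(T)$, then $\gamma$ occurs in $\EG(T)$ at $[1,t]\times[a+1,a+k-1]$.
\end{lemma}

\begin{proof}
Call the $t$ largest entries of $T$ large. The hole takes a large entry whenever one is immediately
above it or to its left. Once there is none, monotonicity of rows and columns shows that it meets
no further large entry in that step. Hence erasing all other entries at the outset changes neither
the motion of the large entries nor the first $t$ recorded columns. Erase them, and likewise erase
all but the $r$ largest entries of $S$.

Columns $a$ and $a+k$ of $T$ are now empty. The hole moves only to occupied boxes, so these two
columns stay empty, are never recorded, and are never crossed. Thus the entries between them are
affected only by the steps that start between them, and those steps proceed as if there were no
other entries. Initially the entries between the two columns form a translate of what remains of
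$S$, with the same relative order, and all of them are erased within $t$ steps. The steps that
erase them therefore record $\gamma_1+a,\dots,\gamma_r+a$, in this order.
\end{proof}

\section{An estimate for Young diagrams}

Let $\dim(\lambda)$ be the number of standard tableaux of shape $\lambda$. The \df{hook length}
$h(w)$ of a box $w\in\lambda$ counts $w$ itself, the boxes to its right in its row, and the boxes
below it in its column. A \df{corner} is a box of hook length $1$, that is, one whose removal
leaves a Young diagram. The hook formula of Frame, Robinson and Thrall \cite{FRT} states that
\[
\dim(\lambda)=\frac{|\lambda|!}{\prod_{w\in\lambda}h(w)}.
\]
The next lemma is an explicit version of an estimate in \cite[Section 3]{AGH}, and is proved by the
same telescoping.

\begin{lemma}\label{corner}
Let $z=(i,j)$ be a corner of a Young diagram $\lambda\subseteq\delta_n$. If $i,j\ge n/4$ and
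$i+j\ge n-k+2$, where $k\ge2$, then
\[
\frac{\dim(\lambda\setminus\{z\})}{\dim(\lambda)}\ge\frac1{kn}.
\]
\end{lemma}

\begin{proof}
By the hook formula the ratio equals $|\lambda|^{-1}\prod_w h(w)/(h(w)-1)$, where $w$ runs over the
boxes $(i-d,j)$ with $1\le d<i$ and $(i,j-d)$ with $1\le d<j$. Each such box has hook length
$h\le 1+d+(n-i-j+d)\le 2d+k-1$, so
\[
\Bigl(\frac h{h-1}\Bigr)^2\ge\frac{h+1}{h-1}\ge\frac{2d+k}{2d+k-2}.
\]
The product of the right side over $1\le d<i$ is $(2i+k-2)/k\ge n/(2k)$, and the same bound holds
with $j$ in place of $i$. As $|\lambda|\le n^2/2$, the ratio is at least
$\frac2{n^2}\cdot\frac n{2k}$.
\end{proof}

\section{Interleaving histories}

As before, $y$ is a fixed history of length $r\ge1$ in $\delta_k$. Assume that $n\ge9k$, and put
\[
m:=\Bigl\lfloor\frac n{9k}\Bigr\rfloor\ge\frac n{18k},
\qquad
\beta:=\frac1{r!\,(18k^2)^r}.
\]
Since $3m(k+1)\le n/2$, we can fix $3m$ disjoint strips with all their columns in $[n/4,3n/4]$.
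From now on we consider only these strips. Let $T$ be a uniformly random standard tableau of shape
$\delta_n$, and let $Z_t$ be the number of strips that are good for $H_t(T)$. For any history $x$
of length $t$ in $\delta_n$,
\begin{equation}\label{weight}
p(x):=\P\bigl(H_t(T)=x\bigr)=\frac{\dim(\delta_n\setminus\{x_1,\dots,x_t\})}{\dim(\delta_n)}.
\end{equation}
The essential point is that $p(x)$ does not depend on the order of the boxes of $x$.

\begin{lemma}\label{insert}
For all integers $j\ge1$ and $m\le t\le2m-r$,
\[
\beta m\,\P(Z_t\le j-1)\le j\,\P(Z_{t+r}\le j).
\]
\end{lemma}

\begin{proof}
Consider all triples $(x,a,x')$ in which
\begin{itemize}
\item $x$ is a history of length $t$ with at most $j-1$ good strips;
\item strip $a$ is vacant for $x$;
\item $x'$ is one of the $\binom{t+r}r$ interleavings of the sequences $x$ and $y^a$.
\end{itemize}
The sequence $x'$ is a history: its boxes are distinct, and deleting a prefix of it from $\delta_n$
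leaves an intersection of two Young diagrams. We bound the sum $W$ of $p(x')$ over all triples from
both sides.

By \eqref{weight}, we may compute $p(x')$ by removing first the boxes of $x$ and then those of
$y^a$. Each box of $y^a$ is a corner when it is removed. It lies in the set \eqref{block}, with
$n/4\le a\le 3n/4-k$, so Lemma~\ref{corner} applies to it. Hence $p(x')\ge(kn)^{-r}p(x)$. Every $x$
has at least $3m-t\ge m$ vacant strips, and $\binom{t+r}r\ge m^r/r!$. Therefore
\[
W\ge m\cdot\frac{m^r}{r!}\cdot(kn)^{-r}\,\P(Z_t\le j-1)\ge\beta m\,\P(Z_t\le j-1).
\]

On the other hand, the good strips of $x'$ are those of $x$ together with strip $a$, so there are
at most $j$ of them. Given $x'$ and the good strip $a$, we recover $x$ by deleting the terms in that
strip. Thus each $x'$ belongs to at most $j$ triples, and $W\le j\,\P(Z_{t+r}\le j)$.
\end{proof}

\begin{corollary}\label{many}
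We have $\P(Z_m\le\beta m/4)\le2^{1-\beta m/4}$.
\end{corollary}

\begin{proof}
Let $q:=\lfloor\beta m/4\rfloor$, and note that $qr\le m$. For $j\le2q$ we have
$j/(\beta m)\le1/2$, so $q$ applications of Lemma~\ref{insert} give
\[
\P(Z_m\le q)\le\tfrac12\,\P(Z_{m+r}\le q+1)\le\dots\le2^{-q}\,\P(Z_{m+qr}\le2q)\le2^{-q}.
\qedhere
\]
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\gamma$ have length $r$. By Theorem~\ref{eg} there is a standard tableau $S$ of shape
$\delta_k$ such that $\EG(S)$ begins with $\gamma$. Suppose first that $n\ge9k$, and use the
notation of Section~4 with $y=H_r(S)$. The sorting network $(s_1,\dots,s_N)=\EG(T)$ is uniformly
random. By Lemma~\ref{local} and Corollary~\ref{many}, the pattern occurs at least $\beta m/4$
times within the time interval $[1,m]$, except with probability at most $2^{1-\beta m/4}$.

Since $\sigma_s\rho\,\sigma_{n-s}=\rho$, the map $(s_1,\dots,s_N)\mapsto(s_2,\dots,s_N,n-s_1)$
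permutes the sorting networks of size $n$. Hence any $m$ consecutive letters have the same law as
the first $m$. Take a union bound over $\lfloor N/m\rfloor$ disjoint time intervals of length $m$.
The number of intervals lies between $N/(2m)$ and $n^2/2$, and $m\ge n/(18k)$, so
\begin{equation}\label{explicit}
\P\bigl(\gamma\text{ occurs at least }\beta N/8\text{ times}\bigr)
\ge1-n^2\,2^{-\beta n/(72k)},
\qquad \beta=\frac1{r!\,(18k^2)^r}.
\end{equation}
This proves the theorem, with $c_1=\beta/32$ and $c_2=\beta/(144k)$, for all $n$ greater than some
$n_0=n_0(\gamma)$.

Finally, appending $(n,n-1,\dots,1)$ to a sorting network of size $n$ gives one of size $n+1$. So
for every $n\ge k$ some network of size $n$ begins with $\gamma$, and $\gamma$ occurs at least once
with positive probability. Decreasing $c_1$ and $c_2$ therefore covers the finitely many $n$ with
$k\le n\le n_0$.
\end{proof}

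\begin{remark}
The tableau form of the pattern theorem in \cite{AGH} also follows from Corollary~\ref{many}. Given
any standard tableau $S$ of shape $\delta_k$, take $r=\binom k2$ and $y=H_r(S)$. Each of the $Z_m$
good strips then contains a translate \eqref{block} of $\delta_k$ on which the entries of $T$
exceed $N-m$ and have the same relative order as those of $S$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{ADHV}
O.~Angel, D.~Dauvergne, A.~E.~Holroyd and B.~Vir\'ag.
The local limit of random sorting networks.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{55} (2019), 412--440.

\bibitem{AGH}
O.~Angel, V.~Gorin and A.~E.~Holroyd.
A pattern theorem for random sorting networks.
\emph{Electron. J. Probab.} \textbf{17} (2012), no.~99, 1--16.

\bibitem{AHRV}
O.~Angel, A.~E.~Holroyd, D.~Romik and B.~Vir\'ag.
Random sorting networks.
\emph{Adv. Math.} \textbf{215} (2007), 839--868.

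\bibitem{EG}
P.~Edelman and C.~Greene.
Balanced tableaux.
\emph{Adv. Math.} \textbf{63} (1987), 42--99.

\bibitem{FRT}
J.~S.~Frame, G.~de~B.~Robinson and R.~M.~Thrall.
The hook graphs of the symmetric group.
\emph{Canad. J. Math.} \textbf{6} (1954), 316--324.

\bibitem{GR}
V.~Gorin and M.~Rahman.
Random sorting networks: local statistics via random matrix laws.
\emph{Probab. Theory Related Fields} \textbf{175} (2019), 45--96.

\bibitem{Ke}
H.~Kesten.
On the number of self-avoiding walks.
\emph{J. Math. Phys.} \textbf{4} (1963), 960--969.

\bibitem{Ma}
N.~Madras.
A pattern theorem for lattice clusters.
\emph{Ann. Comb.} \textbf{3} (1999), 357--384.

\bibitem{St}
R.~P.~Stanley.
On the number of reduced decompositions of elements of Coxeter groups.
\emph{European J. Combin.} \textbf{5} (1984), 359--372.

\end{thebibliography}

\end{document}
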